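\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Alex}{Alex}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A short proof of the Ge--Li gluing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge and Li characterized the gluings of finitely many Alexandrov spaces that produce an Alexandrov space, assuming that the singular points of the glued boundary are discrete. We give a short proof of their theorem under weaker hypotheses. One nearest-point argument gives the local structure of the gluing, and a second variation along broken geodesics gives the curvature bound. Self-gluing needs no separate treatment, and there is no induction on dimension.
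\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

We write $\Alex^n(\kappa)$ for the class of complete $n$-dimensional Alexandrov spaces of curvature $\ge\kappa$. Perelman \cite{Per} proved that this class is closed under doubling. Petrunin \cite{Pet97} proved that it is closed under gluing two spaces by an intrinsic isometry of their boundaries, and Mitsuishi \cite{Mit} extended this to isometric involutions of extremal subsets of codimension one. Li \cite{Li} conjectured a criterion for arbitrary gluings. Ge and Li \cite{GL} proved it when the singular points are discrete, which includes all gluings of surfaces. In this paper we give a simpler proof of their theorem.

\subsection{Notion of gluing}

Let $X$ be a finite disjoint union of spaces in $\Alex^n(\kappa)$, with infinite distance between different components. Its boundary and interior are $\partial X$ and $X^\circ$. As in \cite{GL}, we assume throughout that
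\begin{equation}\label{e:vol}
\inf\{r^{-n}\Vol(B_r(x)) : x\in X,\ 0<r<1\}>0 .
\end{equation}

Let $f\colon X\to Y$ be a map onto a connected length space. A \emph{chain} from $x_1$ to $x_m'$ is a sequence of possibly constant geodesics $[x_1x_1'],\dots,[x_mx_m']$ in $X$ such that $f(x_j')=f(x_{j+1})$ for $j<m$. The geodesics are its \emph{links}, and the points $f(x_j')$, $j<m$, are its \emph{joints}. We say that $Y$ is \emph{glued from $X$ by $f$} if $|f(x)f(x')|$ is always the infimum of the lengths of the chains from $x$ to $x'$. Length spaces are understood to be complete; see Remark \ref{r:complete}.

Let $G_X$ be the set of points that have the same image as some other point. Let $F_X^\circ$ be the interior of $\partial X\setminus G_X$ in $\partial X$. Let $\cR^{n-1}_\epsilon(X)$ be the set of $(n-1,\epsilon)$-strained boundary points.

\subsection{Path isometry and tangent cones}

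A \emph{blow-up} of $Y$ at $y$ is a pointed Gromov--Hausdorff limit $(Z,o)$ of $(r_i^{-1}Y,y)$, where $r_i\to0$. Along a subsequence, $f$ then converges to a $1$-Lipschitz map $f_\infty$ from the tangent cones at the points of $f^{-1}(y)$ to $Z$. In \cite[\S1.3]{GL} these cones are said to glue to an Alexandrov space when $Z$ is one. Thus the two conditions in Li's conjecture are the following.
\begin{itemize}
\item[(P)] $G_X\subseteq\partial X$, and $f$ preserves the lengths of paths.
\item[(T)] $Y$ has blow-ups at every point, and each belongs to $\Alex^n(\kappa')$ for some $\kappa'$.
\end{itemize}

\subsection{Main results}

\begin{theorem}[{Ge--Li \cite[Theorem 1.7]{GL}}]\label{t:GL}
Let $Y$ be glued from $X$ without loss of volume. Suppose that $\partial X\setminus(F_X^\circ\cup\cR^{n-1}_\epsilon(X))$ is discrete for every $\epsilon>0$. Then $Y\in\Alex^n(\kappa)$ if and only if \textup{(P)} and \textup{(T)} hold.
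\end{theorem}

Necessity was known from \cite{Li}, and we quote it from there, as \cite{GL} does. For sufficiency we prove a stronger statement, which replaces (T) by
\begin{itemize}
\item[(T$_0$)] At every point, $Y$ has at least one blow-up in $\Alex^n(0)$.
\end{itemize}
It also replaces regularity by the existence of one almost normal direction.

\begin{definition}
Let $n\ge2$ and $b\in\partial X$. The \emph{height} $\hgt\xi$ of a direction $\xi\in\Sigma_b$ is its distance from $\partial\Sigma_b$. Fix $\delta=1/100$. The point $b$ is \emph{flat} if some $\xi\in\Sigma_b$ has $\hgt\xi>\frac\pi2-\delta$.
\end{definition}

\begin{theorem}\label{t:main}
Let $n\ge2$, and let $Y$ be glued from $X$ so that \textup{(P)} and \textup{(T$_0$)} hold. If the non-flat points of $G_X$ have no accumulation point in $X$, then $Y\in\Alex^n(\kappa)$.
\end{theorem}

For example, if $M$ has no boundary, then every boundary point of $M\times[0,1]$ is flat, however singular $M$ is.

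\begin{remark}
The proof in \cite{GL} has four parts. It classifies the two-point gluing by induction on dimension and an iterated choice of points, using volume rigidity \cite{Li} and results of \cite{LN}. It shows that blow-ups are cones. It proves a gluing theorem for involutions. Finally, it proves a new globalization theorem. Petrunin's theorem is invoked, in a local form, for both types of gluing.

Here the first part is replaced by Lemma \ref{l:sep}, which rests on the four-point comparison in a single blow-up. The second and third parts are not needed. The singular points are handled by two short steps of Proposition \ref{p:comp}. We do not assume Petrunin's theorem in any form beyond doubling, and the proof of Theorem \ref{t:main} uses nothing from \cite{GL,Li,LN}.
\end{remark}

\begin{remark}
Minimizing over chains with a bounded number of links, and recovering geodesics as limits of the minimizers, is the method of Petrunin \cite{Pet97}; it is also used in \cite{Mit}. Section \ref{s:chain} and the first two steps of Proposition \ref{p:comp} follow that scheme. For regular points, the statement of Lemma \ref{l:sep} is due to Ge and Li \cite[Lemma 3.4]{GL}. Lemma \ref{l:corner} plays the role of their convex points, and the same blow-up argument appears in \cite[\S2]{Leb}.
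\end{remark}

\begin{remark}\label{r:complete}
Completeness of $Y$ is a tacit convention in \cite{GL}, where Theorems 1.11 and 5.1 require it. It is automatic if $X$ is compact. By the proof of Lemma \ref{l:proper}, it is also automatic if balls in $Y$ are totally bounded. We use it only to pass from local to global comparison at the very end.
\end{remark}

\subsection{Convention and notation}

\begin{enumerate}
\item Geodesics are minimizing and have unit speed. A \emph{boundary geodesic} is a geodesic of the intrinsic metric of $\partial X$. Distances, including angles between directions, are written $|xy|$.
\item The function $\sn$ solves $\sn''+\kappa\sn=0$, $\sn0=0$, $\sn'0=1$. We put $\ct=\sn'/\sn$ and $\md r=\int_0^r\sn$, so that $\md''=1-\kappa\md$. If $\kappa\le0$, then $\pi/\sqrt\kappa$ means $\infty$.
\item We put $h(x)=d(x,\partial X)$.
\end{enumerate}

\section{Outline of the Proof}\label{s:outline}

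In Sections \ref{s:outline}--\ref{s:comp} we assume the hypotheses of Theorem \ref{t:main}. We may assume that every component of $X$ has boundary, since otherwise $Y=X$. Put
\[
\cA=f(\{x\in G_X : x\text{ is not flat}\}).
\]

\begin{definition}
Let $p\in Y$. A $1$-Lipschitz curve $\gamma$ in $Y$ is \emph{$p$-concave} if $u(t)=\md|p\,\gamma(t)|$ satisfies $u''\le1-\kappa u$ in the sense of distributions.
\end{definition}

This inequality is local and passes to uniform limits. It holds for any continuous function $u$ such that, at every $t$,
\begin{equation}\label{e:barrier}
u(t+s)+u(t-s)-2u(t)\le(1-\kappa u(t))s^2+o(s^2).
\end{equation}
We must show that, locally, all geodesics are $p$-concave for all $p$. In Section \ref{s:sep} we show that a joint outside $\cA$ can slide freely along the boundary. In Section \ref{s:chain} we slide the joints of a minimizing chain to obtain \eqref{e:barrier} for its length. In Section \ref{s:comp} we pass to the limit and deal with $\cA$. A minimizing chain with the fewest links has no joint at an unglued point, so these points never have to be examined.

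We use the basic theory in \cite{BGP,AKP}: comparison, first variation, non-branching, strainers, compactness and splitting. In particular, triangles in a space of directions have perimeter at most $2\pi$, and a space of directions with two points at distance $\pi$ is a spherical suspension. We also use two standard theorems about the boundary.

\smallskip
\emph{Doubling} (\cite[5.2]{Per}, \cite{Pet97}). The double of each component of $X$ belongs to $\Alex^n(\kappa)$. Its space of directions at $b\in\partial X$ is the double of $\Sigma_b$. Denoting the reflection by $*$, we have
\[
|xx^*|=2h(x),\qquad |\xi\xi^*|=2\hgt\xi,\qquad |\xi\zeta^*|\ge\hgt\xi+\hgt\zeta .
\]
So a geodesic $\alpha$ leaving $b$ in the direction $\xi$ has $h(\alpha(r))=r\sin\hgt\xi+o(r)$. By non-branching in the double, a nonconstant geodesic of $X$ either lies in $\partial X$ or is \emph{transversal}. The latter means that its interior lies in $X^\circ$ and that its direction at any endpoint in $\partial X$ has positive height.

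\smallskip
\emph{Generalized Liberman lemma} (\cite{PP}; see \cite[2.3.1, \S4.1, \S5.1]{Pet07}). The intrinsic metric of $\partial X$ is locally bi-Lipschitz to the metric of $X$, and boundary geodesics are quasigeodesics of $X$. In particular, a boundary geodesic $c$ has a unit initial vector in $\partial\Sigma_{c(0)}$ and satisfies hinge comparison.

\smallskip
We use hinge comparison in the following form. Let $c$ be a geodesic or a boundary geodesic. Suppose it makes an angle $\theta$ with a geodesic $[c(0)q]$ of length $\ell\in(0,\pi/\sqrt\kappa)$. Then
\begin{equation}\label{e:hinge}
|q\,c(s)|\le\ell-s\cos\theta+\tfrac12s^2\ct\ell\,\sin^2\theta+O(s^3),
\end{equation}
uniformly in $\theta$ and locally uniformly in $\ell$.

The directions of boundary geodesics are dense in $\partial\Sigma_b$. Indeed, let $x_k\in\partial X$ approach $b$ from a direction $\xi\in\partial\Sigma_b$. Let $\xi'$ be a limit of the directions of boundary geodesics from $b$ to $x_k$. If $[bq]$ is unique and its direction $\zeta$ is close to $\xi'$, then \eqref{e:hinge} and the first variation formula for $|qx_k|$ give $|\zeta\xi|\le|\zeta\xi'|$. Letting $\zeta\to\xi'$ gives $\xi=\xi'$.

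\section{Separable Gluing}\label{s:sep}

A chain can jump only between boundary points. Therefore
\begin{equation}\label{e:basic}
\min\{|xx'|,\,h(x)+h(x')\}\le|f(x)f(x')|\le|xx'| .
\end{equation}
It follows that $h$ descends to a $1$-Lipschitz function on $Y$, and that $f\colon X^\circ\to\{h>0\}$ is a bijective local isometry. Also, $f$ maps $B_{h(x)}(x)$ onto $B_{h(x)}(f(x))$.

The first lemma is trivial for compact $X$. It is the only place where \eqref{e:vol} is used.

\begin{lemma}\label{l:proper}
If $f(x_k)$ converges, then $x_k$ has a convergent subsequence. Hence $f$ is proper, $Y$ is locally compact, and $\cA$ has no accumulation point.
\end{lemma}

\begin{proof}
There is $c\in(0,1)$ such that every ball $B_r(x)\subseteq X$ with $r<1$ contains a point where $h\ge cr$. Otherwise, rescale a sequence of counterexamples to radius $1$. By \eqref{e:vol}, a subsequence converges to a ball in an $n$-dimensional Alexandrov space. Lifting a strainer from the limit gives sub-balls of a fixed radius that consist of $(n,\epsilon)$-strained points. For small $\epsilon$ these are interior points, a contradiction.

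Suppose that $f(x_k)\to y$ and that $x_k$ has no convergent subsequence. We may assume that $|x_jx_k|\ge4$ for $j\ne k$. By \eqref{e:basic}, for every $r<1$ the ball $B_{2r}(y)$ contains an infinite $2cr$-separated set. This contradicts (T$_0$).
\end{proof}

\begin{lemma}\label{l:chord}
Every flat point $b$ has a neighborhood in which all boundary points are flat, and in which every geodesic $[x_0x_1]$ with $x_0,x_1\in\partial X$ satisfies
\[
h(x)\le8\delta|x_0x|\qquad\text{for all }x\in[x_0x_1].
\]
\end{lemma}

\begin{proof}
Take $q$ close to $b$ on a geodesic whose direction has height $>\frac\pi2-\delta$. Then $q$ and $q^*$ subtend a comparison angle $>\pi-2\delta$ at $b$, and hence at all nearby boundary points. At such a point every direction $\nu$ to $q$ has height $>\frac\pi2-\delta$. This proves the first claim.

For any direction $\zeta$ at such a point, the perimeter bound for $\nu,\zeta,\nu^*$ gives
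\[
|\nu\zeta|+\hgt\zeta\le2\pi-3\hgt\nu<\tfrac\pi2+3\delta .
\]
Apply this to the directions $\zeta_0,\zeta_1$ of $[x_0x_1]$ at its two ends. In a small enough neighborhood, the angles of the triangle $qx_0x_1$ at $x_0$ and $x_1$ add up to more than $\pi-\delta$, by comparison. Hence $\hgt\zeta_0<7\delta$. Hinge comparison in the double now gives $2h(x)=|xx^*|\le14\delta\sn|x_0x|\le16\delta|x_0x|$.
\end{proof}

\begin{lemma}\label{l:sep}
Every $y_0\in f(G_X)\setminus\cA$ has exactly two preimages $b_\pm$. They have disjoint open neighborhoods $V_\pm$ in $\partial X$ with a length-preserving homeomorphism $\sigma\colon V_+\to V_-$ such that $f\circ\sigma=f$.
\end{lemma}

\begin{proof}
First let $y\in Y$ be arbitrary, and let $(Z,o)$ and $r_i$ be given by (T$_0$) at $y$. From each flat $v\in f^{-1}(y)$ there is a geodesic $\alpha_v$ with $h(\alpha_v(r))\ge r\cos\delta$ for small $r$. Along a subsequence, $f(\alpha_v(r_i))\to z_v\in Z$. By \eqref{e:basic},
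\[
\cos\delta\le|oz_v|\le1,\qquad |z_vz_{v'}|\ge2\cos\delta\quad\text{for }v\ne v'.
\]
Two points of $\bar B_1(o)$ at distance $\ge2\cos\delta$ subtend a comparison angle $\ge\pi-2\delta$ at $o$. For any three points, the three comparison angles at $o$ add up to at most $2\pi$. So \emph{no fiber of $f$ contains three flat points}. In particular, $f^{-1}(y_0)=\{b_+,b_-\}$.

Choose disjoint neighborhoods of $b_\pm$ as in Lemma \ref{l:chord}. For small $\epsilon$, Lemma \ref{l:proper} shows that $f^{-1}(\bar B_{2\epsilon}(y_0))$ is the union of two compact sets $U_\pm$, one in each neighborhood. Put
\[
V_\pm=\partial X\cap U_\pm\cap f^{-1}(B_\epsilon(y_0)).
\]

We claim that $f(V_+)\subseteq f(U_-)$. Suppose that $w\in V_+$ and $f(w)\notin f(U_-)$. Let $y$ be a point of $f(U_-)$ nearest to $f(w)$, and let $\gamma$ be a geodesic from $y$ to $f(w)$. It lies in $B_{2\epsilon}(y_0)$, and $\gamma(r)$ has distance $r$ from $f(U_-)$. So $\gamma$ lies in $f(U_+)$, and $y=f(v_+)=f(v_-)$ with $v_\pm\in U_\pm$. The points $v_\pm$ are glued, so they lie in $\partial X$ and are flat.

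Blow up at $y$ as above. Write $z_\pm=z_{v_\pm}$, and let $z$ be a limit of $\gamma(r_i)$, so that $|oz|=1$. For small $r$, the set $f(U_-)$ contains the ball of radius $r\cos\delta$ about $f(\alpha_{v_-}(r))$. Hence $|zz_-|\ge1+\cos\delta$. Thus both $z$ and $z_+$ make a comparison angle $\ge\pi-2\delta$ with $z_-$ at $o$. The comparison angle between $z$ and $z_+$ is therefore at most $4\delta$, which gives $|zz_+|\le5\delta$. So for large $i$,
\[
h(\gamma(r_i))\ge(\cos\delta-6\delta)r_i>8\delta r_i .
\]
But $h$ vanishes at both ends of $\gamma$. The maximal arc of $\gamma$ around $\gamma(r_i)$ on which $h>0$ lifts to $U_+$, and the closure of the lift is a geodesic with both ends in $\partial X$. Lemma \ref{l:chord} gives $h(\gamma(r_i))\le8\delta r_i$. This contradiction proves the claim.

A point of $U_-$ glued to a point of $V_+$ lies in $V_-$. So by symmetry $f(V_+)=f(V_-)$. Since no fiber contains three flat points, $f$ is injective on each $V_\pm$. Put $\sigma=(f|_{V_-})^{-1}\circ f|_{V_+}$. If $w_k\to w$ in $V_+$, then every limit point of $\sigma(w_k)$ in the compact set $U_-$ is glued to $w$, and so equals $\sigma(w)$. Thus $\sigma$ is continuous, and likewise $\sigma^{-1}$. It preserves lengths by (P).
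\end{proof}

\section{Minimizing Chains}\label{s:chain}

Fix $p\in Y$. Let $\rho_m(x)$ be the infimum of the lengths of chains with $m$ links from a point of $f^{-1}(p)$ to $x$, and put $\rho_0=\infty$. A finite infimum is attained, since $X$ and $f$ are proper. As $m\to\infty$, $\rho_m(x)$ decreases to $|p\,f(x)|$. The convergence is locally uniform, because $\rho_m(x')\le\rho_m(x)+|xx'|$.

\begin{definition}
A chain with $m$ links from $f^{-1}(p)$ to $x$ is \emph{taut} if its length is $\rho_m(x)<\rho_{m-1}(x)$, its joints lie outside $\cA$, and its last link is transversal.

A $1$-Lipschitz curve $\gamma$ in $Y$ is \emph{straight} at $t$ if $|\gamma(t-r_i)\gamma(t+r_i)|/r_i\to2$ for some sequence $r_i$ as in (T$_0$) at $\gamma(t)$.
\end{definition}

If $x\in X^\circ$ and $f(x)\ne p$, then the third condition for a taut chain follows from the first.

Consider a taut chain with $m\ge2$ links, the last two being $[x_-b_-]$ and $[b_+x_+]$. We have $x_-\ne b_-\ne b_+$, since otherwise a link could be saved. So Lemma \ref{l:sep} provides $\sigma$, with $\sigma(b_+)=b_-$. It carries short boundary geodesics from $b_+$ to those from $b_-$, and conversely. Write $\Sigma_\pm$ and $T_\pm$ for the spaces of directions and tangent cones at $b_\pm$. Let $\eta_\pm\in\Sigma_\pm$ be the directions of the two links.

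\begin{lemma}\label{l:joint}
In this situation the following hold.
\begin{enumerate}
\item Deleting the last link leaves a taut chain.
\item The spaces $\Sigma_\pm$ embed isometrically in a spherical suspension $\Sigma$ with poles $\eta_\pm$. They cover $\Sigma$ and meet along $\partial\Sigma_+=\partial\Sigma_-$. For every boundary geodesic $e$ from $b_+$, the directions of $e$ and $\sigma\circ e$ coincide in $\Sigma$.
\item The geodesic $[b_+x_+]$ is unique, and the image of the chain is straight at its last joint.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\xi_\pm\in\partial\Sigma_\pm$ \emph{matched} if they are the directions of some $e$ and $\sigma\circ e$, or a limit of such pairs. By density, every point of $\partial\Sigma_+$ or $\partial\Sigma_-$ has a match. Sliding the joint along $e$ cannot shorten the chain. So \eqref{e:hinge} gives $\cos|\eta_+\xi_+|+\cos|\eta_-\xi_-|\le0$, that is,
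\begin{equation}\label{e:first}
|\eta_+\xi_+|+|\eta_-\xi_-|\ge\pi\qquad\text{for all matched }\xi_\pm .
\end{equation}

Put $\omega_\pm=\hgt\eta_\pm$. Choose a matched pair with $|\eta_-\xi_-|=\omega_-$. The triangle $\eta_+\xi_+\eta_+^*$ has perimeter at least $2(\pi-\omega_-)+2\omega_+$, so $\omega_+\le\omega_-$. By symmetry $\omega_+=\omega_-=:\omega$. The last link is transversal, so $\omega>0$, and hence the previous link is transversal too. Since $\rho_{k+1}(x_+)\le\rho_k(b_-)+|b_+x_+|$ for all $k$, the shortened chain has length $\rho_{m-1}(b_-)<\rho_{m-2}(b_-)$. This proves (1).

Next we find a direction of height $\frac\pi2$ in $\Sigma_+$. If $\omega=\frac\pi2$, take $\eta_+$. Otherwise, let $\zeta\in\partial\Sigma_+$ be nearest to $\eta_+$. In the double of $T_+$, the point $v=(\cos\omega)\zeta$ is a midpoint of $\eta_+$ and $\eta_+^*$. The function $\langle\xi_+,\cdot\rangle$ is minus a Busemann function, so it is convex. Hence
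\[
\cos\omega\,\cos|\xi_+\zeta|\le\cos|\xi_+\eta_+|\le-\cos\omega ,
\]
and $|\xi_+\zeta|=\pi$. So $T_+$ splits off a line through $v$ and the vertex. At $v$, the direction to $\eta_+$ is opposite to its mirror image, so it has height $\frac\pi2$. Translate it along the line to the vertex.

The same argument applies to $\Sigma_-$. A direction of height $\frac\pi2$ and its mirror image span a line in the doubled cone. Splitting off this line gives
\[
T_\pm=[0,\infty)\times K_\pm,\qquad K_\pm=\partial T_\pm .
\]

Now take the limit map $f_\infty\colon T_+\amalg T_-\to Z$ given by (T$_0$) at the joint. It satisfies \eqref{e:basic}, with $h(t,k)=t$. If $\xi_\pm$ are matched and $k_\pm=s\xi_\pm$ with $s\ge0$, then $f_\infty(k_+)=f_\infty(k_-)$. By \eqref{e:basic}, the two rays $t\mapsto f_\infty(t,k_\pm)$ form a line. Split $Z=\dR\times Z'$ along the line obtained for $s=0$, with $o=(0,o')$. The other lines stay at bounded distance from this one, so they are parallel to it. Each point $f_\infty(k_\pm)$ has first coordinate $0$, because by \eqref{e:basic} its distance from both $(t,o')$ and $(-t,o')$ is at least $t$ for all $t>0$. Hence
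\[
f_\infty(t,k)=(\pm t,\,g_\pm(k))\quad\text{on }T_\pm ,
\]
where the maps $g_\pm\colon K_\pm\to Z'$ have a common image $K$. Applying \eqref{e:basic} to $(t,k)$ and $(t,k')$ with $t$ large shows that $g_\pm$ preserve distances.

Thus $f_\infty$ maps $T_\pm$ isometrically onto the two halves of the cone $\dR\times K$, which is a copy of the double of $T_+$. Let $\Sigma$ be its space of directions at $o$. A geodesic of $\Sigma$ from $\eta_+$ to $\eta_-$ meets the common boundary, so \eqref{e:first} gives $|\eta_+\eta_-|=\pi$. This proves (2) and the straightness. Finally, \eqref{e:first} holds with $\eta_+$ replaced by the direction of any geodesic $[b_+x_+]$. That direction is then opposite to $\eta_-$, so it equals $\eta_+$.
\end{proof}

By induction, all links of a taut chain are transversal, and its image is straight at every joint. We now show that \eqref{e:hinge} persists along a taut chain.

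\begin{lemma}\label{l:second}
Let a taut chain with $m$ links and length $L<\pi/\sqrt\kappa$ end at $x$. Let $c$ be a geodesic or boundary geodesic from $x$ that makes an angle $\theta$ with the last link. Then
\begin{equation}\label{e:second}
\rho_m(c(s))\le L-s\cos\theta+\tfrac12s^2\ct L\,\sin^2\theta+o(s^2).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=1$ is \eqref{e:hinge}. For $m\ge2$, keep the notation above, with $x_+=x$, and put $\ell=|b_+x|$ and $L_0=L-\ell$. For every $w\in V_+$,
\begin{equation}\label{e:slide}
\rho_m(c(s))\le\rho_{m-1}(\sigma(w))+|w\,c(s)| .
\end{equation}
If $\sin\theta=0$, take $w=b_+$ and use \eqref{e:hinge}. So assume $\sin\theta>0$. It suffices to prove \eqref{e:second} along a subsequence of any given sequence $s\to0^+$.

Let $\eta_s$ be the direction of a geodesic $[b_+c(s)]$. Since $[b_+x]$ is unique, $\eta_s\to\eta_+$ and $|b_+c(s)|=\ell-s\cos\theta+o(s)$. Also $|x\,c(s)|=s+o(s)$. Angle comparison at $b_+$ gives
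\[
|\eta_+\eta_s|\ge\frac{s\sin\theta}{\sn\ell}+o(s).
\]
Along a subsequence, the meridians of $\Sigma$ through $\eta_s$ converge. The limit meridian meets $\partial\Sigma_+$. Given $\epsilon>0$, choose a boundary geodesic $e$ from $b_+$ whose direction $\xi$ is close to a point of this intersection. Put $\varphi=|\eta_+\xi|\in(0,\pi)$. If $\xi$ is close enough, the cosine law in the suspension gives, for small $s$,
\[
\cos|\eta_s\xi|\ge\cos\varphi+(1-\epsilon)\sin\varphi\,\frac{s\sin\theta}{\sn\ell}.
\]
By Lemma \ref{l:joint}(2), $\sigma\circ e$ makes the angle $\pi-\varphi$ with $\eta_-$.

Take $w=e(t)$, where $t=\lambda s/\sin\varphi$ and $\lambda=\sin\theta\,\sn L_0/\sn L$. The inductive hypothesis and \eqref{e:hinge} give
\begin{align*}
\rho_{m-1}(\sigma(w))&\le L_0+t\cos\varphi+\tfrac12\lambda^2s^2\ct L_0+o(s^2),\\
|w\,c(s)|&\le|b_+c(s)|-t\cos\varphi-(1-\epsilon)\frac{\lambda s^2\sin\theta}{\sn\ell}+\tfrac12\lambda^2s^2\ct\ell+o(s^2),\\
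|b_+c(s)|&\le\ell-s\cos\theta+\tfrac12s^2\ct\ell\,\sin^2\theta+o(s^2).
\end{align*}
The addition formula for $\sn$ gives
\[
\lambda^2(\ct L_0+\ct\ell)=\frac{\lambda\sin\theta}{\sn\ell}=(\ct\ell-\ct L)\sin^2\theta .
\]
Substituting in \eqref{e:slide}, we obtain \eqref{e:second} with the extra term $\epsilon s^2(\ct\ell-\ct L)\sin^2\theta$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{Comparison over Discrete Singular Points}\label{s:comp}

Fix any $a\in Y$. By Lemma \ref{l:proper}, there is $R>0$ such that $\bar B_{3R}(a)$ is compact, $\bar B_{3R}(a)\cap\cA\subseteq\{a\}$ and $4R<\pi/\sqrt\kappa$. Put $B=B_R(a)$. This section proves the following.

\begin{proposition}\label{p:comp}
Every geodesic in $B$ is $p$-concave for every $p\in B$.
\end{proposition}

We need two simple lemmas.

\begin{lemma}\label{l:corner}
Let $p\in B$, and let a curve $\gamma$ in $B$ be straight at $0$. If $u=\md|p\,\gamma|$ has one-sided derivatives at $0$, then $u'(0^+)\le u'(0^-)$. In particular, if $\gamma$ is $p$-concave on each side of $0$, then it is $p$-concave.
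\end{lemma}

\begin{proof}
If $p=\gamma(0)$, both derivatives vanish. Otherwise put $d(t)=|p\,\gamma(t)|$ and fix $M>0$. Let $p_i\in[\gamma(0)p]$ be at distance $Mr_i$ from $\gamma(0)$. Along a subsequence, $p_i\to z$ and $\gamma(\pm r_i)\to z_\pm$ in $Z$, and $o$ is a midpoint of $z_+$ and $z_-$. The triangle inequality and comparison in $Z$ give
\[
d'(0^+)-d'(0^-)\le|zz_+|+|zz_-|-2M\le2\sqrt{M^2+1}-2M .
\]
Let $M\to\infty$.
\end{proof}

\begin{lemma}\label{l:branch}
Let $\gamma\colon[-\epsilon,\ell]\to B$ be a geodesic, where $\epsilon,\ell>0$. Let $z\in B$ satisfy $|z\,\gamma(t)|=\ell-t$ for $t\le0$. If $\gamma$ is $z$-concave on $(0,\ell)$, then $\gamma(\ell)=z$.
\end{lemma}

\begin{proof}
For $t\le0$, the function $u=\md|z\,\gamma|$ equals $\md(\ell-t)$, which solves $u''=1-\kappa u$. By Lemma \ref{l:corner}, $u''\le1-\kappa u$ on the whole interval. Sturm comparison gives $u(\ell)\le\md0=0$.
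\end{proof}

\begin{proof}[Proof of Proposition \ref{p:comp}]
The case $p=a$ follows by letting $p\to a$. For $p\in B\setminus\{a\}$, define the shadow
\[
W_p=\{q\in B : |pq|=|pa|+|aq|\}.
\]
It is closed in $B$ and contains $a$. Each step below is proved for all such $p$.

\smallskip
(Step 1.) \emph{If $c$ is a geodesic in $X^\circ$ and $f\circ c$ lies in $B\setminus W_p$, then $f\circ c$ is $p$-concave.}

For large $m$, all points $x$ of $c$ satisfy $\rho_m(x)<|pa|+|a\,f(x)|<2R$. Take a chain that realizes $\rho_m(x)$ with the fewest links, say $k$. Its image lies in $B_{3R}(a)\setminus\{a\}$, so it is taut unless $f(x)=p$. We have $\rho_m\le\rho_k$, with equality at $x$. Apply Lemma \ref{l:second} to the two directions of $c$ at $x$, whose angles with the last link add up to $\pi$. This gives \eqref{e:barrier} for $u=\md(\rho_m\circ c)$. If $f(x)=p$, then \eqref{e:barrier} follows from $\rho_m(x')\le|xx'|$. Now let $m\to\infty$.

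\smallskip
(Step 2.) \emph{Every geodesic $\gamma$ in $B\setminus W_p$ is $p$-concave.}

The claim is local. So it suffices to prove it on $(0,\ell)$ when $\gamma$ is defined on $[-\ell,\ell]$ and $B_{4\ell}(\gamma(0))\subseteq B\setminus W_p$. Put $B'=B_{2\ell}(\gamma(0))$, which misses $\cA$.

Choose $x_j,x_j'\in X^\circ$ with $f(x_j)\to\gamma(0)$ and $f(x_j')\to\gamma(\ell)$. Apply Section \ref{s:chain} with base point $f(x_j)$. We get minimizing chains from $x_j$ to $x_j'$, each with the fewest links, whose lengths tend to $\ell$. For large $j$ their images $\gamma_j$ lie in $B'$, so they are taut. A subsequence of $\gamma_j$ converges to a geodesic $\beta$ from $\gamma(0)$ to $\gamma(\ell)$.

Suppose that $z\in B\setminus\{a\}$ and $W_z\cap B'=\varnothing$. Then $\gamma_j$ is $z$-concave along each link by Step 1, and across each joint by Lemmas \ref{l:joint} and \ref{l:corner}. Hence $\beta$ is $z$-concave. This applies to $z=p$. It also applies to $z=\gamma(t)$ for $0<t\le\ell$, since points of $W_z$ are at distance at least $|za|\ge3\ell$ from $z$. Lemma \ref{l:branch}, applied to $\gamma|_{[-\ell,0]}$ followed by $\beta|_{[0,t]}$, gives $\beta(t)=\gamma(t)$. So $\gamma|_{[0,\ell]}=\beta$ is $p$-concave.

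\smallskip
(Step 3.) \emph{If $q,q'\in W_p$, then $|qq'|=\bigl||pq|-|pq'|\bigr|$.}

We may assume that $0<\ell:=|aq|\le|aq'|$. Let $\gamma$ be the geodesic $[pa]\cup[aq']$, with $\gamma(0)=a$. Then $|q\,\gamma(t)|=\ell-t$ for $t\le0$. If $\gamma(t_0)\in W_q$ for some $t_0>0$, then $|q\,\gamma(t)|=\ell+|t|$ near $0$, contrary to Lemma \ref{l:corner}. So by Step 2, $\gamma$ is $q$-concave on $(0,\ell)$. Lemma \ref{l:branch} gives $q=\gamma(\ell)$, which proves the claim.

\smallskip
(Step 4.) Let $\gamma$ be any geodesic in $B$. By Step 2, we may assume that it meets $W_p$. Let $t_1\le t_2$ be the first and last times it does so. By Step 3, $|p\,\gamma(t)|$ has constant slope $1$ or $-1$ on $[t_1,t_2]$, so $\gamma$ is $p$-concave there. It is $p$-concave before $t_1$ and after $t_2$ by Step 2. Lemma \ref{l:corner} completes the proof.
\end{proof}

\section{Proof of the Main Results}\label{s:main}

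\begin{proof}[Proof of Theorem \ref{t:main}]
Geodesics with ends in $B_{R/2}(a)$ lie in $B$. So Proposition \ref{p:comp} is the distance-function form of Toponogov comparison near the arbitrary point $a$ (see \cite[Chapter 8]{AKP}). Since $Y$ is complete, it has curvature $\ge\kappa$ by the globalization theorem of \cite{BGP}. It has dimension $n$, because $f$ is Lipschitz, onto, and a local isometry on $X^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:GL}]
Suppose that $Y\in\Alex^n(\kappa)$. Its blow-ups are its tangent cones, so (T) holds. Li's theorem \cite[Theorem A]{Li} says that a volume-preserving $1$-Lipschitz map from $X$ onto an $n$-dimensional Alexandrov space preserves lengths and identifies only boundary points. This is (P).

Conversely, assume (P) and (T). If $n=1$, then $Y$ is a graph, and (T) excludes branch points, so $Y$ is a $1$-manifold. For $n\ge2$ we check the hypotheses of Theorem \ref{t:main}.

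Let $(Z,o)$ be a blow-up at $y$. Its tangent cone at $o$ belongs to $\Alex^n(0)$, and by a diagonal argument it is again a blow-up of $Y$ at $y$. So (T$_0$) holds.

By \cite[12.9.1]{BGP}, a point $b\in\cR^{n-1}_\epsilon(X)$ has a neighborhood that is $(1+\tau)$-bi-Lipschitz to a neighborhood of a boundary point in a Euclidean half-space. Here boundary corresponds to boundary, and $\tau\to0$ as $\epsilon\to0$. Hence
\[
\max_{\xi\in\Sigma_b}\sin\hgt\xi=\limsup_{x\to b}\frac{h(x)}{|bx|}\ge(1+\tau)^{-2}.
\]
So for small $\epsilon$, all points of $\cR^{n-1}_\epsilon(X)$ are flat. The set of non-flat points of $\partial X\setminus F_X^\circ$ is then discrete by hypothesis, and it is closed by Lemma \ref{l:chord}. Thus it has no accumulation point. It contains every non-flat point of $G_X$, so Theorem \ref{t:main} gives $Y\in\Alex^n(\kappa)$.
\end{proof}

\end{document}
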